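\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{block}[thm]{}

\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{\bf A short proof of the irreducibility of Hurwitz spaces of Weyl
group coverings of $\mathbb{P}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kanev's theorem that the Galois coverings of
$\mathbb{P}^1$ with a given Weyl group, whose local monodromies are
reflections in prescribed conjugacy classes, form an irreducible family.
The proof minimizes the sum of the distances from a fixed point to the
mirrors of the local monodromies. It treats all root systems at once.
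\end{abstract}

\section*{Introduction}
By the work of Clebsch \cite{Cl} and Hurwitz \cite{Hur}, the connected,
simply branched coverings of $\mathbb{P}^1$ with given degree and number
of branch points form an irreducible family. Kanev
\cite[Theorem~2.7]{Ka} extended this from the symmetric groups to all Weyl
groups, with reflections in the role of transpositions; type $D_r$ had
been settled in \cite{BF}. The algebraic content of his theorem is a
normal form, under the action of the braid group, for the tuples of
reflections which generate the Weyl group and have product $1$.

Kanev reaches the normal form in two stages. He first transforms the tuple
into a sequence of pairs $(u_1,u_1,\ldots,u_m,u_m)$. This takes a six-step
analysis of inner products with the dominant short root, including a
separate computation for $G_2$. He then makes the $u_i$ simple by lowering
the heights of their roots. Here he distinguishes cases according to root
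lengths and appeals to the classification of Dynkin diagrams
\cite[Theorem~1.14]{Ka}.

Other proofs of the first stage have appeared since. Lewis and Reiner
\cite[Corollary~1.4]{LR} deduce a more general statement from a
classification of the circuits in root systems. Wegener and Yahiatene
\cite{WY}, following \cite{BDSW}, give a uniform argument which removes
the peaks of a path in the Bruhat graph. It uses Dyer's theory of
reflection subgroups to reduce to dihedral groups, where the possible
configurations are examined. Their argument followed by Kanev's second
stage is the simplest earlier proof known to us. Douvropoulos and Lewis
\cite{DL} prove a theorem on finite Coxeter groups which contains Kanev's,
using the classification and computer calculations, and Wegener \cite{We}
treats tuples with arbitrary product in types $B$ and $D$.

In this paper both stages come from one extremal choice. We fix a point
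$v$ inside a chamber and take, in a given braid orbit, a tuple for which
the sum of the distances from $v$ to the mirrors is least. A single chain
of inequalities shows that the reflection with the farthest mirror, when
moved along the tuple, meets an equal one (Proposition~\ref{pairs}). So
the first stage needs neither reflection subgroups nor a study of rank
two. By the same minimality, distinct roots of the resulting pairs make no
acute angles, and a short argument with an even lattice, which replaces
the classification, shows that they include all simple roots
(Lemma~\ref{obtuse}). We obtain the irreducibility and the criterion for
non-emptiness in Theorem~\ref{main}, and the normal form of the local
monodromies in Corollary~\ref{normal}. Reducible and non-simply laced root
systems need no separate treatment. Besides the classical description of
Hurwitz spaces, we use only the textbook facts of \S\ref{roots}.

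Several ingredients are borrowed. The division into two stages and the
handling of pairs in Lemma~\ref{moves} are as in \cite{Ka}. So is the idea
of lowering one reflection by conjugating it with another, for which see
also \cite{Dy}. Following a root until it changes sign is the device of
the usual proof of the exchange condition \cite[\S5.8]{Hu}, and
Lemma~\ref{obtuse} adapts the familiar argument that the coefficients of a
vector of square length $2$ in a simply laced root lattice have one sign.
What we believe to be new is the observation that minimizing over the
whole braid orbit already produces the pairs.

\section{Hurwitz systems and root systems}\label{s1}

\begin{dfn}
Let $G$ be a finite group. A \emph{Hurwitz system} is a tuple
$(t_1,\ldots,t_n)$ of nontrivial elements of $G$ with $t_1\cdots t_n=1$.
It is \emph{generating} if its entries generate $G$. Given distinct
conjugacy classes $C_1,\ldots,C_q$, it has \emph{type}
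$\underline{n}=(n_1,\ldots,n_q)$ if it consists of $n_j$ entries from
$C_j$, $j=1,\ldots,q$. A \emph{braid move} is the replacement
\[
(t,u)\longmapsto (u,u^{-1}tu)
\]
of two adjacent entries, or its inverse. Tuples joined by a sequence of
braid moves are \emph{braid-equivalent}, written $\sim$. Braid moves
preserve the product, the type and the subgroup generated by the entries.
\end{dfn}

\begin{block}\label{spaces}
Let $\pi:X\to\mathbb{P}^1$ be a connected Galois covering with group $G$,
unbranched at $b_0$, and let $x_0\in\pi^{-1}(b_0)$. An \emph{arc system}
consists of simple arcs from $b_0$ to the branch points, disjoint away
from $b_0$ and numbered counterclockwise. The local monodromies along
these arcs, computed at $x_0$, form a generating Hurwitz system. Its type
depends only on $\pi$, and any braid move on it can be realized by
changing the arc system.

The Hurwitz space $\mathcal{H}_{G;\underline{n}}(\mathbb{P}^1)$
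parametrizes the connected $G$-coverings of type $\underline{n}$ up to
$G$-equivariant isomorphism over $\mathbb{P}^1$, and
$\mathcal{H}_{G;\underline{n}}(\mathbb{P}^1,b_0)$ parametrizes the pairs
$(\pi,x_0)$ as above. It is classical that the irreducible components of
the second space correspond bijectively to the braid-equivalence classes
of generating Hurwitz systems of type $\underline{n}$, and that forgetting
$x_0$ maps it onto a dense open subset of the first (see \cite{Fu,Vo}, or
the summary in \cite[Section~1]{Ka}). Hence \emph{both spaces are empty if
there is no such class, and both are non-empty and irreducible if there is
exactly one.}
\end{block}

\begin{lem}\label{moves}
The following hold for tuples of involutions in a group.
\begin{enumerate}
\item $(t,u_1,\ldots,u_j)\sim(u_1,\ldots,u_j,wtw^{-1})$, where
$w=u_j\cdots u_1$. In particular, a Hurwitz system is braid-equivalent to
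its cyclic permutations.
\item An adjacent pair $(t,t)$ can be carried to any position by braid
moves, the other entries being unchanged.
\item If $w$ lies in the subgroup generated by the other entries, braid
moves can replace this pair by $(wtw^{-1},wtw^{-1})$, the other entries
being unchanged.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), move $t$ to the right $j$ times, and note that $w=t$ if
$tu_1\cdots u_j=1$. A special case of (i) is $(u,t,t)\sim(t,t,u)$, which
gives (ii). Finally $(t,t,u)\sim(t,u,utu)\sim(u,utu,utu)$. Together with
(ii), this allows us to conjugate the pair by any other entry $u$, and
(iii) follows by repetition.
\end{proof}

\begin{block}\label{roots}
From now on $R$ is a reduced root system, possibly reducible, in a real
vector space $V$, with Weyl group $W$ and a $W$-invariant inner product
$(\;|\;)$. Thus $2(\alpha|\beta)/(\beta|\beta)\in\mathbb{Z}$ for
$\alpha,\beta\in R$. We write $s_x$ for the orthogonal reflection along a
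nonzero vector $x$. Fix a base $\alpha_1,\ldots,\alpha_r$ and a vector $v$
with $(v|\alpha_i)>0$ for all $i$, and put
\[
h(x)=(v|x).
\]
The linear form $h$ is positive on the set $R^+$ of positive roots and
negative on $-R^+$.

The simple reflections $s_{\alpha_1},\ldots,s_{\alpha_r}$ generate $W$,
and every reflection in $W$ equals $s_\alpha$ for some $\alpha\in R$
\cite[\S\S1.5, 1.14]{Hu}. If $B\subset R$ and the $s_\beta$, $\beta\in B$,
generate $W$, then $W\cdot B$ is also a root system with group $W$.
Applying the last fact to it, we get $W\cdot B=R$.
\end{block}

\begin{lem}\label{obtuse}
Let $B\subset R^+$ satisfy $(\beta|\beta')\leq 0$ for all distinct
$\beta,\beta'\in B$. If the reflections $s_\beta$, $\beta\in B$, generate
$W$, then $B$ contains every simple root.
\end{lem}
\begin{proof}
Let $\alpha$ be a simple root, and rescale the inner product, for this
proof only, so that $(\alpha|\alpha)=2$. The roots in the orbit $W\alpha$
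then have square length $2$, and hence integral inner products with each
other. So $(x|x)$ is an even integer for every $x$ in their
$\mathbb{Z}$-span $L$.

As $\alpha\in W\cdot B$, there is a chain
$\gamma_0,\gamma_1,\ldots,\gamma_p=\alpha$ in $W\alpha$ such that
$\gamma_0\in B$ and each $\gamma_i$ is the image of $\gamma_{i-1}$ under
some $s_\beta$, $\beta\in B$. Every term of the sum
$\alpha=\gamma_0+\sum_i(\gamma_i-\gamma_{i-1})$ lies in $L$ and is a
multiple of an element of $B$. Collecting terms, we obtain
\[
\alpha=\sum_{\beta\in B}c_\beta\beta,\qquad
c_\beta\beta\in L\ \text{ for every }\beta\in B.
\]
Write $\alpha=x-y$, where $x$ is the sum of the terms with $c_\beta>0$.
Then $(x|y)\leq0$ by the hypothesis on $B$. Moreover $x\in L$, and
$x\neq0$ because $h(\alpha)>0$. Therefore
\[
2=(\alpha|\alpha)\geq(x|x)+(y|y)\geq 2+(y|y),
\]
and $y=0$. Thus the simple root $\alpha$ is a combination, with positive
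coefficients, of positive roots belonging to $B$. When these are expanded
in the base nothing cancels, so each of them is proportional, hence equal,
to $\alpha$.
\end{proof}

\section{Minimal systems and irreducibility}\label{s2}

\begin{block}\label{weight}
For a reflection $t\in W$ let $e_t$ be the unit vector in the direction of
its positive root, so that $tx=x-2(x|e_t)e_t$. The distance from $v$ to
the mirror of $t$ is $d(t)=h(e_t)>0$, and
\begin{equation}\label{conj}
d(wtw^{-1})=|h(we_t)|\qquad\text{for } w\in W.
\end{equation}
The \emph{weight} of a tuple of reflections $(t_1,\ldots,t_n)$ is
$d(t_1)+\cdots+d(t_n)$. We call the tuple \emph{minimal} if no
braid-equivalent tuple has smaller weight. Every braid-equivalence class
is finite, so it contains a minimal tuple.
\end{block}

\begin{pro}\label{pairs}
A minimal Hurwitz system of reflections in $W$ is braid-equivalent to a
minimal one of the form $(u_1,u_1,\ldots,u_m,u_m)$.
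\end{pro}
\begin{proof}
Let $T=(t_1,\ldots,t_n)$ be the system. We use induction on $n$, the case
$n=0$ being trivial. After a cyclic permutation we may assume that
$d(t_1)\geq d(t_j)$ for all $j$. Define unit vectors by $f_1=e_{t_1}$ and
$f_j=t_jf_{j-1}$ for $2\leq j\leq n$. By Lemma~\ref{moves}(i),
\[
T\sim T_j:=(t_2,\ldots,t_j,s_{f_j},t_{j+1},\ldots,t_n),
\qquad 1\leq j\leq n.
\]
The entries of $T_j$ are those of $T$, with $s_{f_j}$ in place of $t_1$.
So \eqref{conj} and the minimality of $T$ give
\begin{equation}\label{slab}
|h(f_j)|\geq d(t_1)\qquad\text{for all } j.
\end{equation}
Since $t_n\cdots t_2=t_1$, we have $f_n=-f_1$. Hence
$h(f_{k-1})>0>h(f_k)$ for some $k\geq2$. Put $c=(f_{k-1}|e_{t_k})$. Then
$f_{k-1}-f_k=2c\,e_{t_k}$, and $c\leq1$, with equality only if
$f_{k-1}=e_{t_k}$. Using \eqref{slab} we obtain
\[
2d(t_1)\leq h(f_{k-1})-h(f_k)=2c\,d(t_k)\leq 2d(t_k)\leq 2d(t_1).
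\]
Equality holds throughout, so $f_{k-1}=e_{t_k}$ and $d(t_k)=d(t_1)$. Thus
$T_{k-1}$ contains the adjacent pair $(t_k,t_k)$ and has the same weight
as $T$. Carrying this pair to the front by Lemma~\ref{moves}(ii), we get a
minimal system $(t_k,t_k,T')$. Here $T'$ is a Hurwitz system of length
$n-2$. It is minimal, because braid moves on $T'$ are braid moves on the
whole tuple. The induction hypothesis for $T'$ completes the proof.
\end{proof}

The argument has a geometric meaning. The points $t_1\cdots t_jv$ are the
vertices of a closed polygon whose perimeter is twice the weight.
Inequality \eqref{slab} says that no vertex lies strictly between the two
hyperplanes perpendicular to the first side at its endpoints. The polygon
has to return across this slab in one step. If the first side is a longest
one, only a parallel side of the same length can do so.

\begin{pro}\label{simple}
If a generating Hurwitz system of reflections $(u_1,u_1,\ldots,u_m,u_m)$
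is minimal, then every simple reflection occurs among $u_1,\ldots,u_m$.
\end{pro}
\begin{proof}
Let $t\neq u$ be two of the $u_i$, named so that $d(u)\leq d(t)$, and let
$c=(e_t|e_u)$. Then $c<1$. If $c>0$, then $0<2c\,d(u)<2d(t)$, and
\eqref{conj} gives
\[
d(utu)=|d(t)-2c\,d(u)|<d(t).
\]
Replacing a pair $(t,t)$ by $(utu,utu)$, as Lemma~\ref{moves}(iii)
permits, would lower the weight. Hence $c\leq0$, and Lemma~\ref{obtuse}
applies to the set of positive roots of $u_1,\ldots,u_m$.
\end{proof}

\begin{block}\label{classes}
Let $C_1,\ldots,C_q$ be all the conjugacy classes of reflections in $W$.
Let $r_j$ be the number of simple reflections in $C_j$, and choose any
$\sigma_j\in C_j$. For comparison with \cite{Ka} we recall that two
reflections are conjugate exactly when their roots lie in the same
irreducible component of $R$ and have the same length
\cite[Ch.~VI, \S1]{Bo}. So a type $\underline{n}=(n_1,\ldots,n_q)$
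prescribes one number of branch points for each simply laced component,
and two numbers, for the short and for the long roots, for each of the
other components.
\end{block}

\begin{thm}[Kanev]\label{main}
Let $W$ be the Weyl group of an arbitrary root system, and keep the
notation of \S\ref{classes}.
\begin{enumerate}
\item Each of the spaces $\mathcal{H}_{W;\underline{n}}(\mathbb{P}^1,b_0)$
and $\mathcal{H}_{W;\underline{n}}(\mathbb{P}^1)$ is non-empty if and only
if $n_j$ is even and $n_j\geq2r_j$ for $j=1,\ldots,q$.
\item Under these conditions both spaces are irreducible, and every
generating Hurwitz system of type $\underline{n}$ is braid-equivalent to
\begin{equation}\label{nf}
(s_{\alpha_1},s_{\alpha_1},\ldots,s_{\alpha_r},s_{\alpha_r},
\underbrace{\sigma_1,\ldots,\sigma_1}_{n_1-2r_1},\ldots,
\underbrace{\sigma_q,\ldots,\sigma_q}_{n_q-2r_q}).
\end{equation}
\end{enumerate}
\end{thm}
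\begin{proof}
Take a generating Hurwitz system of type $\underline{n}$ and pass to a
minimal one in its class. By Propositions~\ref{pairs} and~\ref{simple} we
may assume that it consists of pairs, among which is
$(s_{\alpha_i},s_{\alpha_i})$ for every $i$. By Lemma~\ref{moves}(ii) we
bring one such pair for each $i$ to the front, in order. These $2r$
entries generate $W$. So Lemma~\ref{moves}(iii) turns each remaining pair
into the pair $(\sigma_j,\sigma_j)$ of its conjugacy class, and
Lemma~\ref{moves}(ii) sorts these pairs by $j$. The type has not changed.
Hence every $n_j-2r_j$ is even and non-negative, and we have arrived at
\eqref{nf}.

Conversely, if every $n_j-2r_j$ is even and non-negative, then \eqref{nf}
is a generating Hurwitz system of type $\underline{n}$. There is therefore
exactly one braid-equivalence class of such systems when the conditions of
(i) hold, and none otherwise. The theorem follows from \S\ref{spaces}.
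\end{proof}

Since braid moves are realized by changes of the arc system, we also
recover the normal form of \cite[Corollaries~2.6 and~2.8]{Ka}.

\begin{cor}\label{normal}
Let $\pi:X\to\mathbb{P}^1$ be a connected Galois covering with group $W$
whose local monodromies are reflections. Let $\underline{n}$ be its type,
and let $x_0$ lie over a point $b_0$ at which $\pi$ is unbranched. For a
suitable arc system based at $b_0$, the local monodromies computed at
$x_0$ are given by \eqref{nf}. By Lemma~\ref{moves}(ii), the pairs may
also be put in any other order, for instance grouped by the irreducible
components of $R$. \qed
\end{cor}

\end{document}
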